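\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}

\title{A short proof that joint embedding is undecidable\\ for hereditary graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Braunfeld's theorem that the joint embedding property is undecidable for graph classes defined by finitely many forbidden induced subgraphs. The proof records the run of a two-counter machine in the edges between two paths. Changing one gadget gives the same result for the joint homomorphism property.
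\end{abstract}

\section{Introduction}

A class of graphs has the \emph{joint embedding property (JEP)} if any two of its members embed in a common member. Here graphs are finite and simple, and an embedding is an isomorphism onto an induced subgraph. For a hereditary class, the JEP fails exactly when the class is covered by two strictly smaller hereditary classes. We give a new proof of the following result.

\begin{theorem}[Braunfeld \cite{Bra}]\label{thm:jep}
It is undecidable, given a finite set $\HH$ of graphs, whether the class of graphs with no induced subgraph in $\HH$ has the JEP.
\end{theorem}

Asking for homomorphisms in place of embeddings gives the \emph{joint homomorphism property (JHP)}. Our argument also yields the second theorem stated in \cite{Bra}.

\begin{theorem}\label{thm:jhp}
Theorem \ref{thm:jep} remains true with the JHP in place of the JEP.
\end{theorem}

The only outside result used for Theorem \ref{thm:jep} is the undecidability of halting for two-counter machines. The proof has three steps.
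\begin{enumerate}
\item View the run of a machine as a sequence of points $(m,n)\in\N^2$, and such a point as an edge from the $m$th vertex of one path to the $n$th vertex of another.
\item Write constraints that demand the first edge of the run, make each edge demand the next, and prohibit a halting edge. If the machine halts, two long paths cannot be jointly embedded.
\item If the machine runs forever, jointly embed any two members of the class by adding the edges of the run to their disjoint union.
\end{enumerate}

The proof in \cite{Bra} starts from Berger's theorem on tilings \cite{Berger}. It builds two grids, one of them carrying a set of tiles at every point, in a language with unary predicates. A second reduction, using block decompositions and a completion procedure, then removes the predicates. We keep several of Braunfeld's ideas: forcing one edge between two canonical models and propagating it locally, obtaining coordinates from unique predecessors, labeling vertices with wheels, and protecting the labels by adding no edge that lies in a triangle. Our savings are of two kinds. The grids and tile sets are replaced by two paths. The second reduction disappears, because we define the colors of a vertex in an arbitrary graph and state the constraints directly for graphs.

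Using the edges between two colored paths as a two-dimensional array is an idea found in Carter and Trotignon \cite{CT}, who encode periodic tilings this way to prove that their pathograph realization problem is undecidable. Bodirsky, Rydval and Schrottenloher \cite{BRS} prove the undecidability of the JEP for universal Horn sentences, by an argument with context-free grammars that is shorter than that of \cite{Bra}. Their structures have a binary relation for each symbol of the grammar, so a further reduction would be needed to reach graphs. In the positive direction, Carter \cite{Carter} shows that the JEP is decidable when $\HH$ contains the four-vertex path.

\section{Counter machines}

A \emph{two-counter machine} $M$ has states $0,\dots,k-1$. Adding unused states, we assume $k\ge 3$. A \emph{configuration} is a triple $(q,i,j)$, where $q$ is a state and $i,j\in\N=\{0,1,\dots\}$. Depending only on $q$ and on which of $i,j$ are zero, a finite table tells $M$ either to halt or to move to $(q',i+\alpha,j+\beta)$, for specified $q'$ and $\alpha,\beta\in\{-1,0,1\}$. A counter equal to zero is never decreased. The machine starts at $(0,0,0)$, which loses nothing since an input can be loaded by initial increments.

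\begin{theorem}[{Minsky \cite[Chapter 14]{Minsky}}]\label{thm:minsky}
It is undecidable whether a given two-counter machine halts.
\end{theorem}

The \emph{code} of $(q,i,j)$ is the point $(ki+q,\,kj+q)$. Its two coordinates are congruent modulo $k$. Let $R\subseteq\N^2$ be the set of codes of the configurations that $M$ visits.

The elements of $T=\{0,\dots,2k-1\}$ are called \emph{types}. Define $\tau\colon\N\to T$ by
\[
\tau(n)=\begin{cases} n & \text{if } n<k,\\ k+(n \bmod k) & \text{if } n\ge k,\end{cases}
\]
and for $s\in T$ put $s^+=\tau(s+1)$. Then $\tau(n)\equiv n \pmod k$, $\tau(n+1)=\tau(n)^+$, and $s^+\neq 0$.

If $(m,n)$ is the code of $(q,i,j)$, then the pair $(\tau(m),\tau(n))$ determines $q$ and which counters are zero, and hence the table entry that applies. When this entry is a move, set
\[
\delta(\tau(m),\tau(n))=(k\alpha+q'-q,\ k\beta+q'-q).
\]
Leave $\delta$ undefined on all other pairs of types. Thus $\delta$ is a partial function from $T^2$ to $\Z^2$, computable from $M$, and the coordinates of its values have absolute value less than $2k$. By construction, we have the following.

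\begin{fact}\label{fact:step}
Let $(m,n)$ be the code of a configuration. If $M$ halts there, then $\delta(\tau(m),\tau(n))$ is undefined. Otherwise, the next configuration has code $(m,n)+\delta(\tau(m),\tau(n))$.
\end{fact}

\section{The joint embedding property}\label{sec:jep}

We fix a machine $M$, with $k$, $R$, $T$ and $\delta$ as above.

\subsection{Preliminary definitions}

A \emph{color} is a pair $(X,s)$ consisting of a \emph{side} $X\in\{\mathrm{left},\mathrm{right}\}$ and a type $s\in T$. Index the cycles of lengths $4,\dots,4k+3$ by the $4k$ colors, writing $F_c$ for the cycle with index $c$.

\begin{definition}\label{def:color}
In any graph, the \emph{link} of a vertex $v$ is the subgraph induced on the neighbors of $v$. We say $v$ \emph{has color $c$} if $F_c$ embeds in its link.
\end{definition}

A vertex may have no color, or several. A vertex of color $(\mathrm{left},s)$ is a \emph{left vertex of type $s$}, and likewise on the right. A \emph{root} is a vertex of type $0$.

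\begin{lemma}\label{lem:colors}
Colors have the following properties.
\begin{enumerate}
\item[(a)] An embedding sends a vertex of color $c$ to a vertex of color $c$.
\item[(b)] If edges are added to a graph and none of them lies in a triangle of the resulting graph, then no vertex gains or loses a color.
\item[(c)] Take a path, and for each of its vertices $v$ choose a color $c(v)$, add a disjoint copy of $F_{c(v)}$, and join $v$ to every vertex of this copy. Then each $v$ has color $c(v)$ and no other, and the added vertices have no color.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), an embedding restricts to an embedding of links. In (b), an edge in the link of $v$ forms a triangle with $v$, so all three edges of this triangle were already present. Hence each link gains only isolated vertices. In (c), the link of $v$ is $F_{c(v)}$ together with at most two isolated vertices. The link of an added vertex is a star, since the graphs $F_c$ are triangle-free.
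\end{proof}

We write $x\to y$, and call this an \emph{arc}, if $x$ and $y$ are adjacent and have colors $(X,s)$ and $(X,s^+)$ respectively, for some $X$ and $s$. For $a\ge0$, we write $x\to^a y$ if there is a walk $x=x_0\to\dots\to x_a=y$. For $a<0$, we let $x\to^a y$ mean $y\to^{-a}x$.

\subsection{Constraints}

Let $\GG_M$ be the class of graphs satisfying the following constraints.
\begin{enumerate}
\item\label{c:color} No vertex has two colors.
\item\label{c:arc} If adjacent vertices have colors $(X,s)$ and $(X,t)$, then $t=s^+$ or $s=t^+$.
\item\label{c:pred} If $x\to z$ and $y\to z$, then $x=y$.
\item\label{c:start} Every left root is adjacent to every right root.
\item\label{c:halt} If a left vertex $x$ of type $s$ is adjacent to a right vertex $y$ of type $t$, then $\delta(s,t)$ is defined.
\item\label{c:step} For such $x$ and $y$, if $\delta(s,t)=(a,b)$, $x\to^a x'$ and $y\to^b y'$, then $x'$ is adjacent to $y'$.
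\end{enumerate}

\begin{lemma}\label{lem:finite}
$\GG_M$ is defined by a finite set of forbidden induced subgraphs, computable from $M$.
\end{lemma}
\begin{proof}
A violation of a constraint involves at most $4k$ vertices, the largest case being the two walks in constraint \ref{c:step}. It asserts that these vertices have certain colors, and that certain pairs of them are adjacent, non-adjacent or distinct. It never asserts that a vertex lacks a color. So violations are preserved by embeddings, and $\GG_M$ is hereditary.

A violation also survives in the subgraph induced on its vertices together with one witnessing copy of $F_c$ for each color $c$ of each of them. This subgraph has at most $N=4k(1+\sum_c|V(F_c)|)$ vertices. It therefore suffices to forbid the graphs outside $\GG_M$ with at most $N$ vertices, and these can be listed by testing the constraints.
\end{proof}

By Theorem \ref{thm:minsky} and Lemma \ref{lem:finite}, Theorem \ref{thm:jep} follows from the next proposition. We prove one direction in each of the following two subsections.

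\begin{proposition}\label{prop:main}
$\GG_M$ has the JEP if and only if $M$ runs forever.
\end{proposition}

\subsection{From a halting run to a failure of the JEP}\label{sec:halt}

Suppose $M$ halts, and choose $\ell$ with $R\subseteq\{0,\dots,\ell\}^2$. Using Lemma \ref{lem:colors}(c), build $A^*$ from a path $u_0,\dots,u_\ell$ by giving $u_n$ the color $(\mathrm{left},\tau(n))$. Build $B^*$ from a path $v_0,\dots,v_\ell$ by giving $v_n$ the color $(\mathrm{right},\tau(n))$.

The arcs of $A^*$ are exactly $u_n\to u_{n+1}$ for $n<\ell$, as a reverse arc would require $n\equiv n+2\pmod k$. Thus $A^*$ satisfies constraints \ref{c:color}--\ref{c:pred}. It satisfies the others because it has no right vertices. So $A^*\in\GG_M$, and similarly $B^*\in\GG_M$.

Suppose both embed in some $C\in\GG_M$, and denote the images of their vertices by the same names. Edges and colors are preserved, and hence so are arcs. We claim that $u_m$ is adjacent to $v_n$ for every $(m,n)\in R$. For $(0,0)$, this is constraint \ref{c:start}. Suppose it holds for $(m,n)$ and the next code in the run is $(m+a,n+b)$. Then $\delta(\tau(m),\tau(n))=(a,b)$, $u_m\to^a u_{m+a}$ and $v_n\to^b v_{n+b}$, so constraint \ref{c:step} makes $u_{m+a}$ adjacent to $v_{n+b}$. This proves the claim.

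By Fact \ref{fact:step}, the edge corresponding to the halting configuration violates constraint \ref{c:halt}. Hence $\GG_M$ does not have the JEP.

\subsection{From an infinite run to the JEP}\label{sec:forever}

Suppose $M$ runs forever. We first assign coordinates in an arbitrary member of $\GG_M$. For $n\in\N$, say that $x$ has \emph{height} $n$ if $r\to^n x$ for some root $r$. A vertex need not have a height.

\begin{lemma}\label{lem:height}
In a member of $\GG_M$, each vertex has at most one height. If $x$ has height $n$, then $x$ has type $\tau(n)$, and for all $a\in\Z$, every $x'$ with $x\to^a x'$ has height $n+a$.
\end{lemma}
\begin{proof}
At most one arc enters any vertex, by constraint \ref{c:pred}. None enters a root, by constraint \ref{c:color} and since $s^+\ne0$. So there is at most one way to walk backwards along arcs from $x$, and this walk ends if it meets a root. Thus heights are unique. Moreover, if $x\to x'$ and either vertex has a height, then both do, and that of $x'$ is greater by one. Induction on $|a|$ gives the last claim. The claim on types follows by induction from $\tau(n+1)=\tau(n)^+$ and constraint \ref{c:color}.
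\end{proof}

Let $A,B\in\GG_M$. Form $C$ from the disjoint union of the two \emph{factors} $A$ and $B$ by the following rule.
\begin{quote}
For each $(m,n)\in R$, join every left vertex of height $m$ in either factor to every right vertex of height $n$ in the other factor.
\end{quote}
Both $A$ and $B$ embed in $C$, so it remains to show that $C\in\GG_M$.

\begin{lemma}\label{lem:triangle}
No new edge lies in a triangle of $C$.
\end{lemma}
\begin{proof}
Such a triangle has adjacent vertices $x,x'$ in one factor, both joined by new edges to a vertex $y$ in the other. Then $x$ and $x'$ are both on the side opposite to $y$, so their heights differ by exactly one, by constraint \ref{c:arc} and Lemma \ref{lem:height}. But both heights are congruent to the height of $y$ modulo $k$, a contradiction.
\end{proof}

\begin{lemma}
$C$ satisfies constraints \ref{c:color}--\ref{c:step}.
\end{lemma}
\begin{proof}
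By Lemmas \ref{lem:triangle} and \ref{lem:colors}(b), each vertex has the same colors in $C$ as in its factor. New edges join opposite sides, so the arcs are also those of the factors, and constraints \ref{c:color}--\ref{c:pred} hold. Constraint \ref{c:start} holds within each factor by assumption, and between the factors because $(0,0)\in R$.

For constraints \ref{c:halt} and \ref{c:step}, let a left vertex $x$ be adjacent to a right vertex $y$. If they lie in one factor, then so do all vertices reached from them along arcs in either direction, and the constraints hold because they hold in that factor. Otherwise the edge is new, so $x$ and $y$ have heights $m$ and $n$ with $(m,n)\in R$, and have types $\tau(m)$ and $\tau(n)$. As $M$ does not halt, Fact \ref{fact:step} shows that $\delta(\tau(m),\tau(n))=(a,b)$ is defined and that $(m+a,n+b)\in R$. Now let $x\to^a x'$ and $y\to^b y'$. By Lemma \ref{lem:height}, $x'$ is a left vertex of height $m+a$ in the factor of $x$, and $y'$ is a right vertex of height $n+b$ in the factor of $y$. So our rule joins $x'$ to $y'$.
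\end{proof}

This completes the proof of Proposition \ref{prop:main}, and so of Theorem \ref{thm:jep}.

\section{The joint homomorphism property}

Section \ref{sec:halt} used only that the maps into $C$ preserve edges and colors. To treat the JHP, it is therefore enough to make homomorphisms preserve colors. We use the following standard consequence of Erd\H{o}s's theorem \cite{Erdos} that, for every $g$, some graph has both girth and chromatic number greater than $g$.

\begin{lemma}\label{lem:antichain}
Given $r$, one can compute $r$ connected, triangle-free, non-bipartite graphs, none of which has a homomorphism to another.
\end{lemma}
\begin{proof}
Start with the $5$-cycle. Repeatedly search for a connected graph whose girth and chromatic number exceed the order of every graph chosen so far; the search succeeds by Erd\H{o}s's theorem. A later graph cannot map to an earlier one, because of its chromatic number. An earlier graph cannot map to a later one, because its image would induce a forest, which is bipartite.
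\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jhp}]
Take the $4k$ graphs $F_c$ from Lemma \ref{lem:antichain}, and alter Definition \ref{def:color} so that $v$ has color $c$ if $F_c$ has a homomorphism to the link of $v$. Define $\GG_M$ by the same six constraints.

A homomorphism restricts to a homomorphism of links, so Lemma \ref{lem:colors}(a) now holds for all homomorphisms. The proofs of (b) and (c) still apply, since the image of $F_c$ avoids isolated vertices, and $F_c$ maps neither to a star nor to $F_d$ for $d\neq c$. The proof of Lemma \ref{lem:finite} applies with homomorphic images of the $F_c$ as witnesses. Nothing else in Section \ref{sec:jep} depends on the choice of the $F_c$.

If $M$ runs forever, then $\GG_M$ has the JEP by Section \ref{sec:forever}, and so has the JHP. If $M$ halts, then Section \ref{sec:halt} shows that no member of $\GG_M$ admits homomorphisms from both $A^*$ and $B^*$.
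\end{proof}

\begin{remark}
Odd cycles would not serve as the $F_c$ here, since each maps onto every shorter one. For the same reason, odd wheels do not form an antichain under homomorphisms, contrary to a lemma in \cite[Section 5]{Bra}. The proof above does not depend on that lemma.
\end{remark}

\section{Questions}

Our argument does not settle two problems discussed in \cite{Bra}.

\begin{question}[Cherlin, Shelah and Shi \cite{CSS}]
Is the JEP decidable for classes defined by finitely many forbidden subgraphs that are not required to be induced?
\end{question}

Constraints \ref{c:start} and \ref{c:step} demand edges, which cannot be done in a class closed under edge deletion.

\begin{question}[Ru\v{s}kuc \cite{Ruskuc}]
Is the JEP decidable for finitely based permutation classes?
\end{question}

For structures with three linear orders, rather than two, the answer is negative \cite{Bra3}. Our construction relies on choosing the edges between two paths freely, and we do not know how to obtain this freedom with two orders.

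\begin{thebibliography}{99}

\bibitem{Berger} R.~Berger. \emph{The undecidability of the domino problem}. Mem. Amer. Math. Soc. 66, 1966.

\bibitem{BRS} M.~Bodirsky, J.~Rydval and A.~Schrottenloher. Universal Horn sentences and the joint embedding property. \emph{Discrete Math. Theor. Comput. Sci.} 23(2), \#4, 2022.

\bibitem{Bra} S.~Braunfeld. The undecidability of joint embedding and joint homomorphism for hereditary graph classes. \emph{Discrete Math. Theor. Comput. Sci.} 21(2), \#9, 2019.

\bibitem{Bra3} S.~Braunfeld. The undecidability of joint embedding for 3-dimensional permutation classes. \emph{Discrete Math. Theor. Comput. Sci.} 22(2), \#10, 2021.

\bibitem{Carter} D.~Carter. On the joint embedding property for cographs and trees. arXiv:2409.06127, 2024.

\bibitem{CT} D.~Carter and N.~Trotignon. Pathographs and some (un)decidability results. arXiv:2505.19871, 2025.

\bibitem{CSS} G.~Cherlin, S.~Shelah and N.~Shi. Universal graphs with forbidden subgraphs and algebraic closure. \emph{Adv. in Appl. Math.} 22:454--491, 1999.

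\bibitem{Erdos} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad. J. Math.} 11:34--38, 1959.

\bibitem{Minsky} M.~L.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Ruskuc} N.~Ru\v{s}kuc. Decidability questions for pattern avoidance classes of permutations. Third International Conference on Permutation Patterns, 2005.

\end{thebibliography}

\end{document}
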